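\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{introtheorem}{Theorem}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Coc}{C_{har}}

\begin{document}

\title[Elementary rigidity for Mumford curves]{An elementary proof of measure-theoretic rigidity for Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cornelissen and Kool showed that two non-hyperelliptic Mumford curves are isomorphic exactly when some boundary map between their limit sets is absolutely continuous and preserves the relations of degree at most four between harmonic measures. They also showed that absolute continuity and equality of dimensions together detect the special fibre.

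We give a short proof of their whole theorem, in all characteristics. It needs neither ergodic theory nor the theorems of Noether and Petri on canonical curves. The former is replaced by a pigeonhole argument, and the latter by the choice of a section of a rank two bundle that vanishes at one or two points.
\end{abstract}

\maketitle

\section*{Introduction}

A compact hyperbolic surface can be recovered from the action of its fundamental group on the circle at infinity, together with the Lebesgue null sets of that circle (Mostow \cite{Mostow}, Kuusalo \cite{Kuusalo}). Sullivan \cite{Sullivan} and Tukia \cite{Tukia} extended this to Patterson--Sullivan measures, and Coornaert \cite{Coornaert} carried it over to trees. Cornelissen and Kool \cite{CK} found the version for curves over a nonarchimedean field. The purpose of this paper is to prove their theorem by simpler means.

Let $k$ be a complete discretely valued field and $K$ a complete algebraically closed extension. Let $\Gamma_1,\Gamma_2\leq\PGL(2,k)$ be Schottky groups of the same genus $g\geq2$. We attach to $\Gamma_i$ its limit set $\Lambda_i\subseteq\PP^1(k)$, the subtree $T_i$ of the Bruhat--Tits tree spanned by $\Lambda_i$, the Mumford curve $X_i=\Gamma_i\backslash(\PP^1(K)-\Lambda_i)$, and the Patterson--Sullivan measure $\mu_i$ on $\Lambda_i$, of dimension $\delta_i$. As in \cite{CK}, an \emph{isomorphism of special fibres} means an isomorphism of their dual graphs $\Gamma_i\backslash T_i$.

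The harmonic measures on $\Lambda_i$ form a vector space $\Coc(\Gamma_i,2)$, which the Poisson integral identifies with the space of holomorphic differentials on $X_i$. The \emph{relations of degree $n$} are the elements of the kernel of multiplication,
\[R_n(\Gamma_i)=\ker\bigl(\Coc(\Gamma_i,2)^{\otimes n}\to H^0(X_i,\Omega_{X_i}^{\otimes n})\bigr).\]
Every isomorphism $\alpha\colon\Gamma_1\to\Gamma_2$ has a \emph{boundary map}, the unique $\alpha$-equivariant homeomorphism $\f\colon\Lambda_1\to\Lambda_2$. We write $\f_*$ for the push-forward of harmonic measures and for its tensor powers.

\begin{introtheorem}[Cornelissen--Kool]\label{main}
With the above notation, the following hold.
\begin{itemize}
\item[\textup{(i)}] The special fibres of $X_1$ and $X_2$ are isomorphic if and only if some isometry $F\colon T_1\to T_2$ conjugates $\Gamma_1$ to $\Gamma_2$. A given isomorphism $\alpha$ is conjugation by such an isometry if and only if $\delta_1=\delta_2$ and $\f$ is absolutely continuous for $\mu_1$ and $\mu_2$. In that case pullback by $F^{-1}$ is an isomorphism
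\[F_*\colon\Coc(\Gamma_1,2)\isomto\Coc(\Gamma_2,2),\]
and $F_*=\f_*$.
\item[\textup{(ii)}] If the curves $X_i$ are not hyperelliptic, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $X_1$ and $X_2$ are isomorphic over $K$;
\item[\textup{(b)}] $\Gamma_1$ and $\Gamma_2$ are conjugate in $\PGL(2,k)$;
\item[\textup{(c)}] for some $\alpha$, the map $\f$ is absolutely continuous and $\f_*R_n(\Gamma_1)\subseteq R_n(\Gamma_2)$ for $n=2,3,4$.
\end{itemize}
In \textup{(c)} one may omit $n=4$ if $g\neq3$. One may also omit $n=3$ if at least one of the curves is neither trigonal nor a plane quintic.
\end{itemize}
\end{introtheorem}

Absolute continuity may be read in one direction or in both: we assume only the weaker property and always prove the stronger one.

\subsection*{Examples}
Two points of the wording are left implicit in the main theorem of \cite{CK}. First, $\alpha$ has to be chosen. If $\Gamma_1=\Gamma_2$, then only finitely many of the infinitely many outer automorphisms come from the finite graph $\Gamma_1\backslash T_1$, and by (i) the boundary maps of the others are not absolutely continuous. Second, absolute continuity alone does not provide an isometry $F$, which is why (c) is phrased with $\f_*$. Indeed, let $k=\F_q((t))$ and let $\Gamma_2$ arise from $\Gamma_1$ by the substitution $t\mapsto t^2$. Then $T_2$ is $T_1$ with all distances doubled, so the measures correspond while $\delta_2=\delta_1/2$.

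\medskip

The proof in \cite{CK} rests on two substantial inputs. One is Coornaert's theorem that $\Gamma_1$ acts ergodically on pairs of boundary points \cite{CoornaertPacific}. The other is the description of the ideal of a canonical curve by Noether, Enriques, Babbage and Petri, in the characteristic-free form of Saint-Donat \cite{SaintDonat}. We use neither. Table \ref{table} shows what takes their place.

\begin{table}[ht]
\begin{tabular}{lll}
Step & In \cite{CK} & Here\\ \hline
Comparing the measures & ergodicity on pairs & pigeonhole principle\\
Constructing $F$ & centres of triples, interpolation & one formula\\
Comparing the curves & theorems of Noether and Petri & Clifford's inequality\\ \hline\hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs}
\label{table}
\end{table}

Apart from textbook facts on measures, trees and curves, we quote only the foundations of the setting, all of which \cite{CK} quotes as well. These are the existence and uniqueness of Schottky uniformization (the equivalence of (a) and (b) is Mumford's uniqueness statement), the existence of the Patterson--Sullivan measure, and the Poisson isomorphism.

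Our arguments have the following ancestors. The invariant function on pairs of boundary points in Theorem \ref{trees} is that of Sullivan's method, also used in \cite{Coornaert, CK}. We show that it is continuous, after which its constancy is immediate. The continuity, Proposition \ref{density}, is a case of the measurable Liv\v{s}ic theorem \cite{Livsic} (compare \cite{PT} for Markov shifts), which we prove directly. The Markov structure of boundary measures on covering trees was exploited by Lyons \cite{Lyons} and by Kapovich and Nagnibeda \cite{KN}. Rigidity up to scaling for unequal dimensions is also known; see \cite{Tukia, KN} and, for a general coarse version, Kim and Zimmer \cite{KZ}.

The idea of turning a non-surjective multiplication map into a non-split extension of line bundles is due to Green and Lazarsfeld \cite{GL}. The argument closest to ours is that of Marcucci, Naranjo and Pirola \cite[\S3]{MNP}; see also Reider \cite{Reider}. In \cite{MNP}, which works over the complex numbers, a line subbundle is found by intersecting with a Grassmannian, and the hypothesis is phrased with the Clifford index. Here counting linear conditions gives the subbundle. The exceptional curves then come from the device of taking the minimum and maximum of two divisors, borrowed from the proof of Clifford's theorem in \cite[IV.5.4]{Hartshorne}.

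Section \ref{sec:trees} treats trees. Section \ref{sec:mumford} recalls what we need about Mumford curves and deduces part (i). Section \ref{sec:curves} proves part (ii).

\section{Boundary measures and rigidity for trees}\label{sec:trees}

Let $T$ be a locally finite tree without leaves, viewed as a metric space with edges of length one. Let a free group $\Gamma$ of rank $g\geq2$ act freely on $T$ with finite quotient. We use three standard facts about the compact space of ends $\partial T$.
\begin{itemize}
\item It is equivariantly homeomorphic to the space of ends of the group $\Gamma$.
\item Each $\gamma\neq1$ has two fixed ends $\gamma^{\pm}$, and $\gamma^n\xi\to\gamma^+$ for all $\xi\neq\gamma^-$.
\item Every orbit in $\partial T$ is dense. In particular, the points $\gamma^-$ are dense.
\end{itemize}
The first fact gives the existence of boundary maps. The other two give uniqueness, since a boundary map must send $\gamma^\pm$ to $\alpha(\gamma)^\pm$.

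\subsection*{Conformal measures}
Fix a vertex $o$ and put $|x|=d(o,x)$. For a vertex $v$, let $U_v$ be the set of ends $\xi$ such that the ray $[o,\xi)$ contains $v$. These compact open sets form a basis for the topology, and those with $|v|=n$ partition $\partial T$. For ends $\xi\neq\eta$ and $\gamma\in\Gamma$, put
\[(\xi|\eta)=\lim_{x\to\xi,\ y\to\eta}\tfrac12\bigl(|x|+|y|-d(x,y)\bigr),\qquad
\beta_\gamma(\xi)=\lim_{x\to\xi}\bigl(|x|-|\gamma x|\bigr).\]
Both functions are locally constant, and the definitions give
\begin{equation}\label{gromov}
2(\gamma\xi|\gamma\eta)=2(\xi|\eta)-\beta_\gamma(\xi)-\beta_\gamma(\eta).
\end{equation}
Let $\delta=\limsup_{r\to\infty}\frac1r\log\#\{\gamma:|\gamma o|\leq r\}$. This number does not depend on $o$, and it is positive because $\Gamma$ has exponential growth. The Patterson--Sullivan measure \cite{CoornaertPacific} is a Borel probability measure $\mu$ on $\partial T$ that is conformal of dimension $\delta$:
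\begin{equation}\label{conformal}
\mu(\gamma A)=\int_Ae^{\delta\beta_\gamma}\,d\mu\qquad\text{for all $\gamma\in\Gamma$ and Borel sets $A$}.
\end{equation}
We need no other property of it. Note that $\mu(U_v)>0$, since the translates of $U_v$ cover $\partial T$.

\subsection*{Regularity of the density}
Now consider two such actions, of $\Gamma_1$ on $T_1$ and of $\Gamma_2$ on $T_2$, and an isomorphism $\alpha\colon\Gamma_1\to\Gamma_2$. We identify the groups by $\alpha$ and the boundaries by $\f$. Thus one group $\Gamma$ acts on one space $\Lambda$, which carries two sets of data $(\cdot|\cdot)_i$, $\beta^i_\gamma$, $\delta_i$, $\mu_i$. The letters $o$ and $v$ denote vertices of $T_1$.

The first lemma says that every small $U_v$ can be magnified by a group element that merely rescales each of the two measures on it.

\begin{lemma}\label{magnify}
For all but finitely many vertices $v$, there is a $\gamma\in\Gamma$ with $|\gamma v|<|v|$ and $\gamma U_v=U_{\gamma v}$, such that on $U_v$ the function $\beta^1_\gamma$ equals $|v|-|\gamma v|$ and the function $\beta^2_\gamma$ is constant.
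\end{lemma}

\begin{proof}
Choose an integer $R$ such that every vertex is within distance $R$ of $\Gamma o$. The set $S=\{\gamma:|\gamma^{-1}o|\leq2R+1\}$ is finite. By compactness there is an $N\geq2R+1$ such that $\beta^2_\gamma$ is constant on $U_v$ whenever $\gamma\in S$ and $|v|>N$.

Let $|v|>N$. Take $w\in[o,v]$ with $|w|=R+1$, and $\gamma$ with $d(\gamma^{-1}o,w)\leq R$. Then $\gamma\in S$, and $|\gamma v|=d(\gamma^{-1}o,v)\leq|v|-1$. Since $|\gamma^{-1}o|<|v|$, the points $o$ and $\gamma^{-1}o$ lie in the same component of $T_1-\{v\}$. So $[o,\xi)$ contains $v$ exactly when $[\gamma^{-1}o,\xi)$ does. This gives $\gamma U_v=U_{\gamma v}$ and the value of $\beta^1_\gamma$.
\end{proof}

By induction on $|v|$, \emph{a function of $v$ that is unchanged by these moves $v\mapsto\gamma v$ takes only finitely many values.}

\begin{proposition}\label{density}
If $\mu_2$ is absolutely continuous with respect to $\mu_1$, then its density $h$ can be chosen positive and locally constant, and then
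\begin{equation}\label{cocycle}
h(\gamma\xi)=h(\xi)\,e^{\delta_2\beta^2_\gamma(\xi)-\delta_1\beta^1_\gamma(\xi)}\qquad\text{for all }\gamma\in\Gamma,\ \xi\in\Lambda.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{conformal}, equation \eqref{cocycle} holds almost everywhere. Put
\[\varepsilon(v)=\frac1{\mu_2(U_v)}\min_{c\in\R}\int_{U_v}|h-c|\,d\mu_1.\]
A move as in Lemma \ref{magnify} multiplies $\mu_1$ and $\mu_2$ on $U_v$ by constants $a_1$ and $a_2$, and $h$ by $a_2/a_1$. It therefore leaves $\varepsilon$ unchanged, and so $\varepsilon$ has a least value $\varepsilon_0$.

A locally constant function $f$ is constant on each $U_v$ with $|v|=n$, for large $n$. Hence
\[\int_\Lambda|h-f|\,d\mu_1\geq\sum_{|v|=n}\varepsilon(v)\mu_2(U_v)\geq\varepsilon_0.\]
Such $f$ are dense in $L^1(\mu_1)$, so $\varepsilon_0=0$. Thus $h$ is almost everywhere equal to a constant on some $U_v$, and the constant is positive because $\mu_2(U_v)>0$. By \eqref{cocycle}, $h$ agrees almost everywhere with a positive locally constant function on each translate of $U_v$, and finitely many of these compact open sets cover $\Lambda$. For this choice of $h$, both sides of \eqref{cocycle} are continuous. Since $\mu_1$ has full support, they agree everywhere.
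\end{proof}

\subsection*{The rigidity theorem for trees}

\begin{theorem}\label{trees}
If $\mu_2$ is absolutely continuous with respect to $\mu_1$, there is a $\Gamma$-equivariant bijection $F\colon T_1\to T_2$ that multiplies all distances by $\delta_1/\delta_2$. Conversely, if there is a $\Gamma$-equivariant isometry of $T_1$ onto $T_2$, then $\delta_1=\delta_2$ and the two measures have the same null sets.
\end{theorem}

\begin{proof}
Take $h$ from Proposition \ref{density} and define, for $\xi\neq\eta$,
\[H(\xi,\eta)=\log h(\xi)+\log h(\eta)+2\delta_2(\xi|\eta)_2-2\delta_1(\xi|\eta)_1.\]
This function is continuous, and it is $\Gamma$-invariant by \eqref{gromov} and \eqref{cocycle}. For $\gamma\neq1$ and $\xi\neq\gamma^-$ we get
\[H(\xi,\gamma^-)=\lim_{n\to\infty}H(\gamma^n\xi,\gamma^-)=H(\gamma^+,\gamma^-).\]
As the points $\gamma^-$ are dense, $H$ does not depend on its first argument. Being symmetric, $H$ is constant.

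Fix $\omega\in\Lambda$. For $\xi\neq\omega$, let $r^i_\xi\colon\R\to T_i$ be the line from $\omega$ to $\xi$, parametrized by the height $x\mapsto\lim_{y\to\omega}(d(x,y)-|y|)$. These lines cover $T_i$. The lines to $\xi$ and to $\eta$ separate at height
\[b_i(\xi,\eta)=(\xi|\eta)_i-(\xi|\omega)_i-(\eta|\omega)_i,\]
because the centre of three points $x,x',y$ has distance $\frac12(d(x,y)+d(x',y)-d(x,x'))$ from $y$. With $b_i(\xi,\xi)=\infty$, it follows that
\begin{equation}\label{distance}
d\bigl(r^i_\xi(s),r^i_\eta(t)\bigr)=s+t-2\min\{s,t,b_i(\xi,\eta)\}.
\end{equation}
In the constant $H(\xi,\eta)-H(\xi,\omega)-H(\eta,\omega)$, the terms $\log h(\xi)$ and $\log h(\eta)$ cancel. Hence $b_2=\lambda b_1+c$, with $\lambda=\delta_1/\delta_2$ and a constant $c$. By \eqref{distance}, the formula
\[F\bigl(r^1_\xi(t)\bigr)=r^2_\xi(\lambda t+c)\]
gives a well-defined bijection that multiplies distances by $\lambda$. It induces the identity on $\Lambda$. So for $\gamma\in\Gamma$, the isometry $\gamma^{-1}F\gamma F^{-1}$ of $T_2$ fixes every end. It then fixes a branch point and all rays from that point, and is the identity. Thus $F$ is equivariant.

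Conversely, let $F$ be an equivariant isometry. Then $\delta_1=\delta_2$ by definition, and $F$ induces the identity on $\Lambda$ by uniqueness of the boundary map. By \eqref{conformal}, the moves of Lemma \ref{magnify} do not change $e^{\delta_1|v|}\mu_1(U_v)$. This quantity therefore lies between two positive constants, and the same holds in $T_2$. Now $|Fv|-|v|$ is bounded, and $U_{Fv}=U_v$ unless $Fv$ lies between $Fo$ and the base vertex of $T_2$. So $\mu_2(U_v)/\mu_1(U_v)$ also lies between two positive constants. Every open set is a disjoint union of sets $U_v$, so by outer regularity each measure is bounded by a multiple of the other.
\end{proof}

\section{Mumford curves and harmonic measures}\label{sec:mumford}

\subsection*{Uniformization}
Let $\Gamma\leq\PGL(2,k)$ be a Schottky group of genus $g\geq2$, that is, a free subgroup of rank $g$ whose nontrivial elements are hyperbolic. The tree $T$ spanned by its limit set $\Lambda$ satisfies the assumptions of Section \ref{sec:trees}, and $\partial T=\Lambda$. The quotient $X=\Gamma\backslash(\PP^1(K)-\Lambda)$ is a smooth projective curve of genus $g$ \cite{Mumford, GvdP}. The uniformization is unique: two such curves are isomorphic over $K$ if and only if the groups are conjugate in $\PGL(2,k)$ \cite[Corollary 4.11]{Mumford}. (It makes no difference whether one conjugates over $k$ or over $K$, since a conjugating element maps one infinite subset of $\PP^1(k)$ to another.)

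\subsection*{Harmonic measures}
A \emph{harmonic measure} is a $\Gamma$-invariant, finitely additive, $K$-valued function $\nu$ on the compact open subsets of $\Lambda$, with $\nu(\Lambda)=0$. For an oriented edge $e$, let $U(e)$ be the set of ends towards which it points. The rule $c(e)=\nu(U(e))$ identifies harmonic measures with harmonic cocycles, the invariant alternating functions on oriented edges that sum to zero at each vertex. We write $\Coc(\Gamma,2)$ for either space. The Poisson integral
\[P(\nu)=\int_\Lambda\frac{dz}{z-x}\,d\nu(x),\]
in which $dz/(z-\infty)$ means $0$, is an isomorphism $P\colon\Coc(\Gamma,2)\isomto H^0(X,\Omega_X)$ (Teitelbaum \cite{Teitelbaum}; see \cite{CK}). It is the map used to define $R_n(\Gamma)$. In \cite{CK}, a product of differentials is converted back into a harmonic measure of higher weight. That conversion is an isomorphism, so it does not affect the kernel $R_n(\Gamma)$.

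\begin{proof}[Proof of Theorem \ref{main}, part \textup{(i)}]
The tree $T_i$ is the universal cover of $\Gamma_i\backslash T_i$, with deck group $\Gamma_i$. So an isomorphism of the quotient graphs lifts to an isometry that conjugates the groups. Conversely, such an isometry preserves vertices, which are the points at integer distance from a branch point, and it descends to the quotient graphs. The second assertion is Theorem \ref{trees}.

For every $\alpha$, the map $\f$ is an equivariant homeomorphism, so $\f_*$ is an isomorphism between the spaces of harmonic measures. If $\alpha$ is conjugation by an isometry $F$, then $\f(U(e))=U(Fe)$, so $\f_*$ acts on cocycles by $c\mapsto c\circ F^{-1}$.
\end{proof}

\section{Products of differentials and rigidity for Mumford curves}\label{sec:curves}

Let $X$ be any smooth projective non-hyperelliptic curve of genus $g\geq3$ over $K$, with canonical bundle $\Omega$. Put $V=H^0(\Omega)$. Products of spaces of sections denote spans of products, so that $V^n\subseteq H^0(\Omega^{n})$. Besides Riemann--Roch and Serre duality, we use the following facts from \cite[IV.5.2, IV.5.4, IV.5.5.2]{Hartshorne}, which hold in every characteristic.
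\begin{itemize}
\item Sending $x\in X$ to the hyperplane $V_x\subset V$ of forms that vanish at $x$ is a closed embedding of $X$ in the projective space of hyperplanes of $V$. For $g=3$ the image is a plane quartic.
\item (Clifford) If $D$ and $D'$ are nonzero effective divisors and $D+D'$ is canonical, then $2h^0(D)-2<\deg D$.
\item If $g\leq4$, then $X$ is trigonal.
\end{itemize}
Call $X$ \emph{exceptional} if it is trigonal or a plane quintic.

\begin{lemma}\label{clifford}
Let $D$ and $D'$ be nonzero effective divisors whose sum is canonical. Then
\[h^0(D)+h^0(D')\leq g.\]
If equality holds and both degrees are at least $2$, then $X$ is exceptional.
\end{lemma}

\begin{proof}
By Riemann--Roch, the left side is $2h^0(D)-\deg D+g-1$. So the inequality is Clifford's, and equality means $\deg D=2h^0(D)-1$.

Among the cases of equality with both degrees at least $2$, choose one with $\deg D$ minimal. Suppose $h^0(D)\geq4$. Pick points with $x+y\leq D'$, and a point $z$ outside $D'$. Moving $D$ in its linear system, we may assume $D\geq x+y+z$. Let $A=\min(D,D')$ and $B=\max(D,D')$, taken coefficientwise. Then $A+B=D+D'$ and $2\leq\deg A<\deg D$. Inside the function field,
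\[H^0(A)=H^0(D)\cap H^0(D')\quad\text{and}\quad H^0(B)\supseteq H^0(D)+H^0(D').\]
So $h^0(A)+h^0(B)\geq g$, contrary to minimality.

Hence $(\deg D,h^0(D))$ is $(3,2)$ or $(5,3)$. In the second case, either $D$ is very ample and $X$ is a plane quintic, or $h^0(D-x-y)\geq2$ for some $x,y$. Thus $X$ is a plane quintic or has a pencil of degree $3$. Such a pencil has no base point, since $X$ is not hyperelliptic.
\end{proof}

\begin{proposition}\label{products}
Let $W\subset V$ be a hyperplane whose elements have no common zero.
\begin{enumerate}
\item $V^2=H^0(\Omega^2)$.
\item If $X$ is not exceptional, then $WV=V^2$.
\item If $g\geq4$, then $WV^2=V^3$.
\item If $g=3$, then $WV^3=V^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first three statements come from one construction. Let $L\subseteq V$ be a subspace, let $n\in\{2,3\}$, and suppose that $L\cdot H^0(\Omega^{n-1})\neq H^0(\Omega^n)$. Choose a nonzero linear form $\ell$ on $H^0(\Omega^n)$ that kills the left side. By Serre duality, $\ell$ is a nonzero element of $H^1(\Omega^{1-n})=\mathrm{Ext}^1(\Omega,\Omega^{2-n})$, so it defines a non-split extension
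\begin{equation}\label{extension}
0\to\Omega^{2-n}\to E\to\Omega\to0.
\end{equation}
The connecting map $V\to H^1(\Omega^{2-n})=H^0(\Omega^{n-1})^*$ is cup product with this class; up to sign, it sends $w$ to the form $u\mapsto\ell(wu)$. Hence every element of $L$ lifts to a section of $E$.

Vanishing at a point imposes at most two linear conditions on $H^0(E)$. So if $h^0(E)>2r$, with $r\geq1$, some nonzero section has a zero divisor $D$ of degree at least $r$. Since $\det E=\Omega^{3-n}$, it gives an exact sequence
\begin{equation}\label{sub}
0\to\OO(D)\to E\to\Omega^{3-n}(-D)\to0.
\end{equation}

For $n=2$ we can say more. The section $1$ of $\OO\subset E$ vanishes nowhere, so it does not lie in $\OO(D)$, which has positive degree. Its image in $\Omega(-D)$ therefore has a zero divisor $D'$, and $D+D'$ is canonical. Moreover $D'\neq0$, for otherwise $\OO\to E\to\Omega(-D)$ would be an isomorphism and \eqref{extension} would split. The two sequences give
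\begin{equation}\label{count}
1+\dim L\leq h^0(E)\leq h^0(D)+h^0(D').
\end{equation}

Suppose that statement (1) fails. Take $L=V$ and $n=2$. Then $h^0(E)\geq g+1$, so we may take $r=1$, and \eqref{count} contradicts Lemma \ref{clifford}.

Suppose that statement (2) fails. Take $L=W$ and $n=2$. As $X$ is not exceptional, $h^0(E)\geq g\geq5$, so we may take $r=2$. The bundle $E$ is generated by $1$ and the lifts of $W$. Its quotient $\OO(D')$ is then globally generated, which forces $\deg D'\geq2$. By \eqref{count} and Lemma \ref{clifford}, $X$ is exceptional, a contradiction.

Suppose that statement (3) fails. By statement (1), we can take $L=W$ and $n=3$. Then $h^0(E)\geq g-1\geq3$, so we may take $r=1$. The quotient $\OO(-D)$ in \eqref{sub} has no nonzero sections, so the lifts of $W$ lie in $\OO(D)$. As $W$ has no common zero, $\OO(D)\to\Omega$ is onto, hence an isomorphism. This splits \eqref{extension}, a contradiction.

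For statement (4), extend a basis $w_1,w_2$ of $W$ by $w_3$ to a basis of $V$. In these coordinates $(0:0:1)$ is not on $X$. So the quartic equation of $X$ involves $w_3^4$, and $w_3^4\in WV^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(ii)}]
Statements (a) and (b) are equivalent by uniqueness of the uniformization. Put $V_i=H^0(X_i,\Omega_{X_i})$ and, given $\alpha$, let $\Phi=P\f_*P^{-1}\colon V_1\isomto V_2$.

Assume (b), and let $\alpha$ be conjugation by $M\in\PGL(2,k)$. Then $M$ maps $T_1$ isometrically onto $T_2$, so $\f=M|_{\Lambda_1}$ is absolutely continuous by part (i). We have
\[M^*\Bigl(\frac{dz}{z-Mx}\Bigr)=\frac{dz}{z-x}-\frac{dz}{z-M^{-1}\infty}.\]
Integrating against a harmonic measure $\nu$ kills the last term, because $\nu$ has total mass zero, and gives $M^*P(\f_*\nu)=P(\nu)$. So $\Phi$ is pullback along the isomorphism $X_2\to X_1$ induced by $M^{-1}$. It therefore preserves the relations of every degree, and (c) holds.

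For the converse, put $n=4$ if $g=3$, put $n=3$ if $g\geq4$ and $X_1$ is exceptional, and put $n=2$ otherwise. We deduce (a) from the single inclusion $\f_*R_n(\Gamma_1)\subseteq R_n(\Gamma_2)$. This inclusion says that
\[V_1^n\to V_2^n,\qquad w_1\cdots w_n\mapsto\Phi(w_1)\cdots\Phi(w_n)\]
is a well-defined linear surjection. Let $x\in X_2$, and let $W=\Phi^{-1}((V_2)_x)$. The image of $WV_1^{n-1}$ consists of sections that vanish at $x$, so it is not all of $V_2^n$. Hence $WV_1^{n-1}\neq V_1^n$. By Proposition \ref{products}, $W$ has a common zero $y\in X_1$, that is, $W=(V_1)_y$. So the projective isomorphism defined by $\Phi^{-1}$ maps the canonically embedded $X_2$ into the canonically embedded $X_1$. Both are irreducible curves, so it maps $X_2$ isomorphically onto $X_1$.

It remains to see that $n=2$ also suffices when $X_2$ is not exceptional. By Proposition \ref{products}(1), both spaces $R_2(\Gamma_i)$ have dimension $g^2-(3g-3)$. The inclusion for $n=2$ is therefore an equality, and we can exchange the roles of the curves.
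\end{proof}

\begin{remark}
Proposition \ref{products} amounts to Noether's theorem in degree two together with the set-theoretic form of the Enriques--Babbage theorem. Petri's stronger result on generators of the ideal is neither proved nor needed here, because a reduced curve in projective space is determined by its points.
\end{remark}

\begin{remark}
Absolute continuity played no part in passing from (c) to (a). The map $\f_*$ exists for every $\alpha$, and two non-hyperelliptic Mumford curves are isomorphic as soon as one boundary map preserves the relations in one suitable degree. Like \cite{CK}, we do not treat hyperelliptic curves in part (ii).
\end{remark}

\end{document}
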